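\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{assumption}{Assumption Contr}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Ymu}{\mathcal{Y}^{\leq\mu}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Grmu}{\operatorname{Gr}^{\leq\mu}}
\newcommand{\Grhat}{\operatorname{Gr}^{\leq\mu,\wedge}}
\newcommand{\Adm}{\operatorname{Adm}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hN}{\widehat{N}}
\newcommand{\hU}{\widehat{U}}
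\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}

\title[Local Models for Breuil--Kisin Modules via Flatness]{Local Models for Breuil--Kisin Modules with Descent Data via Flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hjelle proved that the moduli stack $\Ymu$ of Breuil--Kisin $(\Gamma,\hG)$-torsors of height $\leq\mu$ is a $p$-adic formal algebraic stack, smoothly equivalent to the completion of a Pappas--Zhu local model. We give a short proof. We compare twisted Frobenius conjugation with left translation in the special fiber only. Since the bounded loop group is flat, every slice for translation is then a slice for twisted conjugation, and this gives algebraicity and the local model diagram together. The same argument gives the explicit diagram of torus torsors for generic types.
\end{abstract}

\maketitle
\tableofcontents

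\section{Introduction}

The following notation is in force throughout. Let $q$ be a power of a prime $p$, let $e$ divide $q-1$, and put $L=\QQ_q((-p)^{1/e})$. Write $\Gamma$ for the Galois group of $L/\QQ_p$ and $I$ for its inertia subgroup. Let $\hG\supset\hB\supset\hT$ be a pinned split reductive group over $\ZZ$ with an action of $\Gamma$ by pinned automorphisms, as arises from a reductive group over $\QQ_p$ split by $L$. Coefficients lie in a large finite extension $E/\QQ_p$, with integers $\OO$, uniformizer $\varpi$ and residue field $\FF$. We fix a dominant cocharacter $\mu$ of $\hT$. A superscript $\wedge$ denotes $p$-adic completion.

\subsection{Context: Local models for Breuil--Kisin modules}
Since the work of Kisin \cite{Kis09}, moduli of Breuil--Kisin modules have been used to study Galois deformation rings, and more recently the Emerton--Gee stacks \cite{EG23}. They are useful because their singularities can be read off from an affine Grassmannian. Results of this kind are due to Pappas--Rapoport \cite{PR09}, Caraiani--Levin \cite{CL18} and Le--Le~Hung--Levin--Morra \cite{LLHLM23} for $\mathrm{GL}_n$, to Lee \cite{Lee23} for $\mathrm{GSp}_4$, and to Hjelle \cite{Hje25} for tamely ramified groups. See \cite{PY26} for a recent use of such models for split groups.

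A Galois type $\tau$, represented by a point $x$ of the building, determines a smooth affine group scheme $\cG=\cG_x$ over $\OO[v]$. As in \cite{Hje25}, \emph{we assume throughout that $\cG$ has connected fibers}. The positive loop group $L^+\cG$ acts on the bounded loop group $L^{\leq\mu}\cG$ by left translation and, after completion, by twisted Frobenius conjugation. The quotients
\[
\Grmu=L^+\cG\backslash L^{\leq\mu}\cG,
\qquad
\Ymu=\big[L^{\leq\mu}\cG^\wedge/^{\varphi}L^+\cG^\wedge\big]
\]
are the Pappas--Zhu local model and the stack of Breuil--Kisin $(\Gamma,\hG)$-torsors of type $\tau$ and height $\leq\mu$. The definitions are recalled in Section~\ref{sec:prelim}.

\subsection{The local model theorem for $\Ymu$}
Our aim is a short proof of the main result of \cite{Hje25}, which is Proposition~6.1 together with Theorem~6.4 there.

\begin{maintheorem}\label{thm:A}
The stack $\Ymu$ is a $p$-adic formal algebraic stack over $\operatorname{Spf}\OO$. There are a $p$-adic formal scheme $Z^\wedge$ and smooth coverings
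\[
\Ymu\longleftarrow Z^\wedge\longrightarrow\Grhat .
\]
Moreover, $\Ymu$ is the quotient of a flat $p$-adic formal scheme of finite type by a smooth affine group scheme.
\end{maintheorem}

We also recover the explicit version \cite[Theorem~6.6]{Hje25}. Let $h_\mu$ be the maximum of $\langle\alpha,\mu\rangle$ over the roots $\alpha$ of $\hG$, with $h_\mu=0$ for a torus. Let $o$ be the origin of the apartment given by the pinning.

\begin{maintheorem}\label{thm:B}
Suppose that $I$ acts trivially on $\hG$ and that $\FF\supseteq\FF_q$. Suppose that $x$ is lowest alcove and $d$-generic for an integer $d>h_\mu$, that is,
\begin{equation}\label{eq:generic}
d/p<\langle\alpha,x-o\rangle<1-d/p\qquad\text{for all roots }\alpha>0 .
\end{equation}
Then the charts $U(z)$ defined by the negative loop group, for $z\in\Adm(\mu)$, form a Zariski open cover of $\Grhat$. There are a Zariski open cover of $\Ymu$ by substacks $\Ymu(z)$ and diagrams of $\hT$-torsors
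\[
\Ymu(z)\longleftarrow\widetilde U(z)\longrightarrow U(z).
\]
\end{maintheorem}

In Theorem~\ref{thm:B}, connectedness of the fibers is automatic if $\hG_{\mathrm{der}}$ is simply connected (Remark~\ref{rem:steinberg}). Section~\ref{sec:example} shows that $d$ has to be an integer.

\subsection{What is new in the proof?}
Let $K\subset L^+\cG$ be a deep congruence subgroup. Let $s:U\to L^{\leq\mu}\cG$ be a slice for left translation by $K$, meaning that $(k,y)\mapsto k\,s(y)$ is an open immersion. Modulo $\varpi$, a convergent infinite product shows that
\[
(k,y)\longmapsto k\,s(y)\,\varphi(k)^{-1}
\]
is an isomorphism onto the same open set. Now $L^{\leq\mu}\cG$ is flat over $\OO$ by its definition, and a morphism of flat $\OO/\varpi^a$-schemes which is an isomorphism modulo $\varpi$ is an isomorphism. This needs no finiteness hypothesis, so it can be applied to the loop group itself, before any quotient is formed. Hence $s$ is also a slice for twisted conjugation, and both theorems follow.

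The proof in \cite{Hje25} has two stages. It obtains algebraicity by straightening the twisted action over every $\OO/\varpi^a$, at a depth that grows with $a$. It then obtains smoothness from the infinitesimal lifting criterion and a second straightening result, for Lie algebras. The flatness argument replaces both stages. We also need neither the group schemes attached to concave functions nor the comparison of the congruence filtrations at $v$ and at $v+p$. Theorem~\ref{thm:A} is proved in Sections~\ref{sec:prelim}--\ref{sec:main} without any root group calculation. The results quoted for it are standard descent theory and the foundational facts needed to state it.

\begin{remark}
Several ingredients come from earlier work. Lemmas~\ref{lem:bounds} and~\ref{lem:straight} are the argument of \cite[Proposition~2.2]{PR09}. The variant for the pro-unipotent Iwahori subgroup goes back to \cite[Lemma~5.2.2]{LLHLM23}. The statement that the two actions have the same slices is close to the theory of gauge bases in \cite[Section~5.2]{LLHLM23} and to \cite[Lemma~6.5]{Hje25}. Our contribution is to prove it first, by flatness, and to deduce the rest from it. Lemma~\ref{lem:sharp}, used only for Theorem~\ref{thm:B}, is \cite[Lemma~5.6]{Hje25}, and we reprove it by the same method.

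Another route to Theorem~\ref{thm:A} would be to imitate \cite[Theorem~2.1(b)]{PR09} modulo each $\varpi^a$. The presentation of the stack then changes with $a$, and a formal atlas must be found afterwards by deforming atlases of algebraic stacks. Here one explicit atlas serves for all $a$.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

In this section we define the objects in Theorem~\ref{thm:A}. Completion means restriction to $\OO$-algebras in which $p$ is nilpotent. A $p$-adic formal scheme is a compatible system of schemes over the rings $\OO/\varpi^a$, not necessarily of finite type. Flatness, smoothness and similar properties are tested over each $\OO/\varpi^a$. Quotients are taken in the fppf topology.

\subsection{Rings and fixed choices}
For an $\OO$-algebra $R$ write $R_q=R\otimes_{\ZZ_p}\ZZ_q$. Put
\[
\Lambda=\OO_q[u],\qquad v=u^e,\qquad t=v+p .
\]
The group $\Gamma$ acts $\OO$-linearly on $\Lambda$. It acts naturally on $\ZZ_q$, and it multiplies $u$ by the same roots of unity as $(-p)^{1/e}$. The $\OO$-linear endomorphism $\varphi$ of $\Lambda$ is the Frobenius on $\ZZ_q$ and sends $u$ to $u^p$. It commutes with $\Gamma$. Both extend $R$-linearly and continuously to $R_q\ps{u}$ and $R_q\ls{u}$. On points of $\hG$ over these rings, $\Gamma$ acts through the ring and through $\hG$ simultaneously.

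Let $\hN$ be the normalizer of $\hT$. Following \cite[Section~2.7]{Hje25}, the type is given by an element $n=w^{-1}u^\lambda$, with $w\in\hN(\OO_q)$ and $\lambda$ a cocharacter of $\hT$ over $\OO_q$, such that the cocycle $\tau(\theta)=n^{-1}\cdot{}^\theta n$ has values in $\hN(\Lambda)$ and satisfies $\varphi\tau=\tau$. The associated point is $x=o-\frac1e w^{-1}\lambda$.

\subsection{The group scheme $\cG$ and its loop groups}
For an $\OO[v]$-algebra $S$, put
\begin{equation}\label{eq:G}
\cG(S)=\big\{y\in\hG(S\otimes_{\OO[v]}\Lambda):\ \tau(\theta)\cdot{}^\theta y\cdot\tau(\theta)^{-1}=y\text{ for all }\theta\in\Gamma\big\}.
\end{equation}
This is a smooth affine group scheme over $\OO[v]$. Indeed, it is obtained from $\hG$ by Weil restriction along a finite free map, passage to fixed points of $I$, and Galois descent for $\Gamma/I$. Fixed points of a finite group of invertible order preserve smoothness \cite[Proposition~3.4]{Edi92}.

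For an $\OO$-algebra $R$ and $m\geq1$, put
\[
L\cG(R)=\cG(R\ls{t}),\qquad L^+\cG(R)=\cG(R\ps{t}),\qquad L^m\cG(R)=\cG(R[t]/t^m),
\]
and let $K_m=\ker(L^+\cG\to L^m\cG)$. Since $\cG$ is smooth and affine, so is $L^m\cG$, the maps $L^+\cG(R)\to L^m\cG(R)$ are surjective, and $K_m/K_{m+1}\cong\mathbb{G}_a^{\dim\hG}$. In particular $L^+\cG=\varprojlim L^m\cG$ is affine and flat over $\OO$.

If $p$ is nilpotent in $R$, then $R\ps{t}=R\ps{v}$ and $R\ls{t}=R\ls{v}$. Thus $L^+\cG(R)$ and $L\cG(R)$ are the $\tau$-twisted invariants in $\hG(R_q\ps{u})$ and $\hG(R_q\ls{u})$. As $\varphi\tau=\tau$, both are preserved by $\varphi$.

\begin{remark}
The coordinate used in \cite{Hje25} is $A=nyn^{-1}$. In that coordinate our $\varphi$ reads $A\mapsto c\,\varphi(A)\,c^{-1}$ with $c=n\varphi(n)^{-1}$, which is the operator called $\varphi_c$ there.
\end{remark}

\subsection{The affine Grassmannian and the stack $\Ymu$}
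The quotient $\Gr=L^+\cG\backslash L\cG$ is a separated ind-scheme of ind-finite type over $\OO$, and its generic fiber is the affine Grassmannian of a form of $\hG$ \cite[Section~6.2]{PZ13}. By definition, $\Grmu$ is the reduced closure in $\Gr$ of the Schubert variety for $\mu$ in the generic fiber. It is therefore of finite type and \emph{flat} over $\OO$. It is stable under the right action of $L^+\cG$, because its generic fiber is stable and $\Grmu\times L^+\cG$ is flat.

Let $X=L^{\leq\mu}\cG$ be the preimage of $\Grmu$ in $L\cG$. The stack $\Ymu$ is the quotient of $X^\wedge$ by the \emph{twisted action}
\[
k*g=k\,g\,\varphi(k)^{-1}
\]
of $L^+\cG^\wedge$. (Replacing $k$ by $k^{-1}$ gives the right action used in \cite{Hje25}.) Put $\Grmu_m=K_m\backslash X$. This is an $L^m\cG$-torsor over $\Grmu$, hence a scheme which is smooth, affine and surjective over $\Grmu$.

\begin{lemma}\label{lem:sections}
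The sheaf $X$ is a quasi-compact flat $\OO$-scheme. For $m\geq1$, the $K_m$-torsor $X\to\Grmu_m$ has a section over every affine open $U$.
\end{lemma}

\begin{proof}
The map $X\to\Grmu$ is a torsor under the flat affine group $L^+\cG$, so it is flat and affine. We have $X=\varprojlim_i\Grmu_i$, as one checks on a cover that trivializes this torsor. Each $\Grmu_{i+1}\to\Grmu_i$ is a torsor under a power of $\mathbb{G}_a$, and such torsors over an affine scheme are trivial. So $U\to\Grmu_m$ lifts successively to all $\Grmu_i$ with $i\geq m$.
\end{proof}

\section{Contraction and straightening}\label{sec:straight}

This section takes place in the special fiber, where $t=v$. Throughout it, $R$ is an arbitrary $\FF$-algebra.

\begin{lemma}[Congruence bounds]\label{lem:bounds}
We have $\varphi(K_i(R))\subset K_{pi}(R)$ for $i\geq1$. There is an integer $h\geq0$, independent of $R$, such that
\begin{equation}\label{eq:h}
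g\,K_i(R)\,g^{-1}\subset K_{i-h}(R)\qquad\text{for all }g\in X(R)\text{ and }i>h .
\end{equation}
\end{lemma}

\begin{proof}
Choose a closed embedding $\hG\subset\mathrm{GL}_N$ over $\ZZ$. By \eqref{eq:G},
\[
K_i(R)=L\cG(R)\cap\big(1+v^i\operatorname{Mat}_N(R_q\ps{u})\big).
\]
The first claim follows, since $\varphi$ acts entrywise and $\varphi(v)=v^p$. Cover $X_\FF$ by finitely many affine opens, and choose $b\geq0$ such that $v^bg$ and $v^bg^{-1}$ have no poles for the tautological point $g$ of each. The same then holds for every $g\in X(R)$, and we may take $h=2b$.
\end{proof}

We consider closed subgroups $K\subset L^+\cG^\wedge$ whose special fiber satisfies the following condition.

\begin{assumption}
There are an integer $h\geq0$ satisfying \eqref{eq:h} and an integer $m>h/(p-1)$ such that, for all $\FF$-algebras $R$,
\[
K_m(R)\subset K(R)\qquad\text{and}\qquad\varphi(K(R))\subset K_{m+h}(R).
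\]
\end{assumption}

By Lemma~\ref{lem:bounds}, this holds for $K=K_m^\wedge$ whenever $m>h/(p-1)$.

\begin{lemma}[Straightening]\label{lem:straight}
Let $K$ satisfy Assumption Contr. For $g\in X(R)$, put $\Psi_g(k)=g\,\varphi(k)\,g^{-1}$. Then $k\mapsto k\,\Psi_g(k)^{-1}$ is a bijection from $K(R)$ to itself.
\end{lemma}

\begin{proof}
The homomorphism $\Psi=\Psi_g$ maps $K(R)$ into $K_m(R)\subset K(R)$. For $i\geq m$ it maps $K_i(R)$ into $K_{pi-h}(R)\subset K_{i+1}(R)$. So $\Psi$ is continuous for the complete and separated topology defined by the $K_i(R)$, and $\Psi^j(k)\to1$ for every $k\in K(R)$. Given $b\in K(R)$, we must solve $k=b\,\Psi(k)$. Iterating this equation forces
\[
k=b\,\Psi(b)\,\Psi^2(b)\cdots .
\]
This product converges in $bK_m(R)\subset K(R)$, and it is a solution.
\end{proof}

\section{The local model theorem}\label{sec:main}

In this section we pass from the special fiber to $\operatorname{Spf}\OO$ and prove Theorem~\ref{thm:A}.

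\subsection{Consequences of flatness}

\begin{proposition}[Slices]\label{prop:slices}
Let $K$ satisfy Assumption Contr, and let $s:U\to X^\wedge$ be a morphism of $p$-adic formal schemes. Define $\beta,\beta_\varphi:K\times U\to X^\wedge$ by
\[
\beta(k,y)=k\,s(y),\qquad\beta_\varphi(k,y)=k\,s(y)\,\varphi(k)^{-1}.
\]
If $\beta$ is an open immersion with image $V$, then so is $\beta_\varphi$. In particular, $V$ is stable under the twisted action of $K$, and $s$ induces an isomorphism $U\cong[V/^\varphi K]$.
\end{proposition}

\begin{proof}
On points with values in $\FF$-algebras we have
\[
\beta_\varphi(k,y)=\beta\big(k\,\Psi_{s(y)}(k)^{-1},\,y\big).
\]
By Lemma~\ref{lem:straight}, $\beta_\varphi$ therefore maps $(K\times U)_\FF$ isomorphically onto $V_\FF$.

Now work over $\OO/\varpi^a$. The underlying topological spaces are those of the special fibers, so $\beta_\varphi$ factors through $V$ and is a homeomorphism onto it. Let $f:A\to B$ be the map it induces on local rings at a point. Then $f$ is bijective modulo $\varpi$. Both $A$ and $B$ are flat over $\OO/\varpi^a$, because $V$ is open in $X^\wedge$ and $\beta$ identifies $K\times U$ with $V$. Hence, for $0\leq i<a$, multiplication by $\varpi^i$ identifies $A/\varpi A$ with $\varpi^iA/\varpi^{i+1}A$, and likewise for $B$. So $f$ is bijective on the graded pieces of a finite filtration, and is bijective.

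Finally, $\beta_\varphi$ carries left translation on the factor $K$ to the twisted action. This gives the last assertion.
\end{proof}

\subsection{Smooth equivalence}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $h$ as in Lemma~\ref{lem:bounds}, fix $m>h/(p-1)$, and put $\Ymu_m=[X^\wedge/^\varphi K_m^\wedge]$. Since $K_m$ is normal in $L^+\cG$, the map $\Ymu_m\to\Ymu$ is a torsor under the smooth affine group $L^m\cG$.

Choose a finite affine open cover $\{U_j\}$ of $\Grmu_m$, and sections $s_j:U_j\to X$ as in Lemma~\ref{lem:sections}. The map $(k,y)\mapsto k\,s_j(y)$ identifies $K_m\times U_j$ with the preimage $V_j$ of $U_j$, and the $V_j$ cover $X$. By Proposition~\ref{prop:slices}, the stack $\Ymu_m$ is covered by the open substacks
\[
[V_j^\wedge/^\varphi K_m^\wedge]\cong U_j^\wedge .
\]
So $\Ymu_m$ is a flat $p$-adic formal scheme of finite type. Its quotient $\Ymu=[\Ymu_m/L^m\cG]$ by a smooth affine group is thus a $p$-adic formal algebraic stack. For $Z=\bigsqcup_jU_j$, each of the maps
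\[
Z^\wedge\to\Ymu_m\to\Ymu,\qquad Z^\wedge\to\Grhat_m\to\Grhat
\]
is an open covering followed by an $L^m\cG$-torsor. Both are therefore smooth and surjective.
\end{proof}

\begin{remark}
Away from the special fiber, $\varphi$ need not preserve $K_m$, and the two actions of $K_m$ need not have the same orbits. The proof uses neither property. This is why $m$ can be chosen independently of $a$.
\end{remark}

\section{Explicit smooth equivalence}\label{sec:explicit}

In this section we keep the hypotheses of Theorem~\ref{thm:B}, and apply Proposition~\ref{prop:slices} to the pro-unipotent Iwahori subgroup. Decreasing $d$ preserves \eqref{eq:generic}, so we may assume $d=h_\mu+1$. Then $d<p$: if $\hG$ has a root, \eqref{eq:generic} gives $d<p/2$, and otherwise $d=1$. Write $\epsilon_\alpha=\langle\alpha,x-o\rangle$, and let $\hU$ and $\hU^{\mathrm{op}}$ be the unipotent radicals of $\hB$ and of its opposite.

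\subsection{$\cG$ as a dilation}
The ring $\OO_q$ is a product of copies of $\OO$, permuted simply transitively by $\Gamma/I$. An element of \eqref{eq:G} is therefore determined by one component, and it is congruent to $1$ modulo $u^l$ if that component is. In a fixed component, $n=u^\xi w^{-1}$ with $\xi=-e(x-o)$, and a generator of $I$ multiplies $u$ by a primitive $e$-th root of unity $\zeta$. Projecting to this component and conjugating by $w^{-1}$ gives
\begin{equation}\label{eq:component}
\cG(S)=\big\{y\in\hG(S'):\ y(\zeta u)=\xi(\zeta)^{-1}\,y(u)\,\xi(\zeta)\big\},\qquad S'=S[u]/(u^e-v).
\end{equation}
If $v$ is a nonzerodivisor in $S$, then $y\mapsto A=u^\xi yu^{-\xi}$ identifies this group with $\hG(S[1/v])\cap u^\xi\hG(S')u^{-\xi}$. From now on we use the coordinate $A$.

\begin{lemma}\label{lem:dilation}
If $v$ is a nonzerodivisor in $S$, then
\[
\cG(S)=\{A\in\hG(S):\ A\bmod v\in\hB(S/v)\}.
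\]
Thus $\cG$ is the dilation of $\hG_{\OO[v]}$ in $\hB$ along $v=0$.
\end{lemma}

\begin{proof}
Let $C\supset\hT$ be the centralizer of $\xi(\zeta)$ in $\hG_\OO$. It is smooth, since $e$ is prime to $p$. By \eqref{eq:component}, setting $u=0$ maps $\cG|_{v=0}$ onto $C$, so $C$ has connected fibers. No root is trivial on $\xi(\zeta)$ in either fiber, because $\langle\alpha,\xi\rangle=-e\epsilon_\alpha\notin e\ZZ$. Hence $C=\hT$.

Membership of $A\in\hG(S[1/v])$ in either group can be tested after localizing at the maximal ideals of $S$, and the groups agree if $v$ is a unit. So we may assume that $v$ lies in the Jacobson radical of $S$. Any $y$ in \eqref{eq:component} reduces modulo $u$ to a point of $C=\hT$, and hence is an $S'$-point of the open cell $\hU^{\mathrm{op}}\hT\hU$. Then $A$ is an $S[1/v]$-point of the open cell.

Conversely, consider any such point $A$, with torus coordinate $A_0$ and root coordinates $f_\alpha\in S[1/v]$. The coordinates of $y=u^{-\xi}Au^\xi$ are
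\begin{equation}\label{eq:coords}
A_0\qquad\text{and}\qquad u^{e\epsilon_\alpha}f_\alpha .
\end{equation}
We have $0<\epsilon_\alpha<1$ for $\alpha>0$. So these coordinates are defined over $S'$ exactly when $A_0\in\hT(S)$, $f_\alpha\in S$ for $\alpha>0$, and $f_\alpha\in vS$ for $\alpha<0$. The same conditions describe the elements of $\hG(S)$ that lie in $\hB$ modulo $v$. The last assertion follows by Yoneda's lemma, since $\cG$ and the dilation are both affine and $v$-torsion free.
\end{proof}

\begin{remark}\label{rem:steinberg}
The proof used the connectedness assumption only for the fibers of $C$. If $\hG_{\mathrm{der}}$ is simply connected, centralizers of semisimple elements are connected \cite{Ste68}. The lemma then holds without the assumption, and shows that $\cG$ has connected fibers, since the dilation does \cite[Theorem~3.2]{MRR23}.
\end{remark}

Let $K\subset L^+\cG^\wedge$ be the normal subgroup of those $A$ with $A\bmod v\in\hU$. Then $L^+\cG^\wedge=K\rtimes\hT^\wedge$, with $\hT$ embedded as the constants.

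\begin{lemma}\label{lem:iwahori}
The subgroup $\hT^\wedge$ is stable under $\varphi$. For every $\FF$-algebra $R$ we have $K_1(R)\subset K(R)$ and $\varphi(K(R))\subset K_d(R)$.
\end{lemma}

\begin{proof}
The $\tau$-twisted action of $\Gamma$ preserves $\hT(R_q)$, because $\tau$ has values in $\hN$. So in the description \eqref{eq:G}, the constant torus has points $L^+\cG(R)\cap\hT(R_q)$. This group is stable under $\varphi$.

Now use \eqref{eq:coords} with $S=R\ps{v}$. The group $K(R)$ is defined by $A_0\equiv1\bmod v$, so it contains $K_1(R)$. For $A\in K(R)$, the root coordinates of $y$ are divisible by $u^{e\epsilon_\alpha}$ if $\alpha>0$, and by $u^{e(1+\epsilon_\alpha)}$ if $\alpha<0$. By \eqref{eq:generic} and $d<p$, it follows that $y\equiv1\bmod u^l$ with $l=\lceil ed/p\rceil$. So its image under $\varphi$ is congruent to $1$ modulo $u^{pl}$, and hence modulo $v^d$.
\end{proof}

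\subsection{The sharp bound for conjugation}

\begin{lemma}\label{lem:sharp}
The inclusion \eqref{eq:h} holds with $h=h_\mu$, for every $\OO$-algebra $R$.
\end{lemma}

\begin{proof}
It suffices to treat the tautological point $(g,k)$ on an affine open $\operatorname{Spec}R$ of $X\times K_i$. This scheme is an inverse limit of schemes smooth and affine over $\Grmu$, so $R$ is reduced and flat over $\OO$. Thus $R$ embeds in a product of algebraically closed fields $\Omega\supset E$. The condition $gkg^{-1}\in K_{i-h_\mu}(R)$ says that certain coefficients of Laurent series vanish, so we may assume $R=\Omega$.

Now $v$ is a unit in $\Omega\ps{t}$, so $\cG=\hG$ over this ring, and $g\in L^+\cG(\Omega)\,t^\nu\,L^+\cG(\Omega)$ for a dominant $\nu\leq\mu$. The congruence subgroups are normal, so we may take $g=t^\nu$. The element $k$ lies in the open cell. Conjugation by $t^\nu$ fixes its torus coordinate and multiplies its $\alpha$-coordinate by $t^{\langle\alpha,\nu\rangle}$. Finally $\langle\alpha,\nu\rangle\geq-h_\mu$, because $\nu$ lies in the convex hull of the Weyl orbit of $\mu$.
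\end{proof}

Since $h_\mu+1=d<p$, Lemmas~\ref{lem:iwahori} and~\ref{lem:sharp} show that $K$ satisfies Assumption Contr with $h=h_\mu$ and $m=1$.

\subsection{Charts from the negative loop group}
The admissible set $\Adm(\mu)$ consists of the elements of $\hN(\FF\ls{v})/\hT(\FF\ps{v})$ that are bounded in the Bruhat order by $v^{\mu'}$ for some Weyl conjugate $\mu'$ of $\mu$. We represent them by elements $z\in\hN(\OO[t^{\pm1}])$. We quote two published results.

\begin{enumerate}
\item[(a)] Form the loop groups of the constant group $\hG_\OO$ in the variable $t$, and let $L^{--}\hG(R)$ be the kernel of $\hG(R[t^{-1}])\to\hG(R)$, $t^{-1}\mapsto0$. Then multiplication $L^+\hG\times L^{--}\hG\to L\hG$ is an open immersion \cite[Lemma~3.15]{HR20}.
\item[(b)] The $\overline\FF$-points of the Pappas--Zhu local model of a split group at Iwahori level form the union of the Iwahori orbits of the $z\in\Adm(\mu)$. This is \cite[Theorem~9.3]{PZ13} if $p\nmid|\pi_1(\hG_{\mathrm{der}})|$, and \cite[Theorem~B]{HR20} in general.
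\end{enumerate}

For split groups at Iwahori level, the group scheme of Pappas--Zhu is the dilation in Lemma~\ref{lem:dilation} (see \cite[Example~3.3]{MRR23}). So $\Grmu$ is the base change to $\OO$ of the model in (b). We use (b) only to identify the index set of the cover.

For $R$ in which $p$ is nilpotent, we have $L\cG(R)=L\hG(R)$, and the negative loop group of $\cG$ is
\[
L^{--}\cG(R)=\hU^{\mathrm{op}}(R)\cdot L^{--}\hG(R).
\]
It is normalized by $\hT$. Multiplication $L^+\cG^\wedge\times\hU^{\mathrm{op}}\to L^+\hG^\wedge$ is an open immersion, being the pullback of $\hB\times\hU^{\mathrm{op}}\to\hG$ along evaluation at $v=0$. With (a), this shows that multiplication $L^+\cG^\wedge\times L^{--}\cG\to L\cG^\wedge$ is an open immersion. Define\footnote{The bound $\leq\mu$ is imposed after translating by $z$, as in \cite{LLHLM23}. This is how we read the definition of the charts in \cite[Section~4.1.6]{Hje25}.}
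\[
U(z)=X^\wedge\cap(L^{--}\cG\cdot z),\qquad
\widetilde U(z)=\hT^\wedge\cdot U(z),\qquad
V(z)=L^+\cG^\wedge\cdot U(z).
\]
Then $V(z)$ is open in $X^\wedge$, and multiplication gives isomorphisms
\begin{equation}\label{eq:product}
V(z)\cong L^+\cG^\wedge\times U(z)\cong K\times\widetilde U(z).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By \eqref{eq:product}, $U(z)$ is identified with an open formal subscheme of $\Grhat$, and $\widetilde U(z)\to U(z)$ is a trivial $\hT$-torsor. Let $\mathcal I=L^+\cG(\overline\FF)$. By the usual description of a Bruhat cell, every element of $\mathcal Iz\mathcal I$ lies in $\mathcal I\,b\,z$ for some product $b$ of elements of negative affine root groups. These groups are contained in $L^{--}\cG(\overline\FF)$. By (b), the $U(z)$ with $z\in\Adm(\mu)$ therefore cover $\Grhat$, and the $V(z)$ cover $X^\wedge$.

By \eqref{eq:product} and Proposition~\ref{prop:slices}, $V(z)$ is stable under the twisted action of $K$, and $\widetilde U(z)\cong[V(z)/^\varphi K]$. It is also stable under the twisted action of $\hT^\wedge$, because $\varphi$ preserves $\hT^\wedge$, the element $z$ normalizes $\hT$, and $\hT$ normalizes $L^{--}\cG$. Hence the stacks
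\[
\Ymu(z)=[V(z)/^\varphi L^+\cG^\wedge]
\]
form an open cover of $\Ymu$, and $\widetilde U(z)\to\Ymu(z)$ is a torsor under $L^+\cG^\wedge/K=\hT^\wedge$.
\end{proof}

\section{An example}\label{sec:example}

Genericity makes sense for real $d$. The condition that $d$ be an integer appears in \cite[Theorem~6.6]{Hje25}, but is not repeated in the introduction of that paper. We show that Theorem~\ref{thm:B} fails without it.

Let $p\geq3$, $q=p$, $e=p-1$, $\hG=\mathrm{GL}_2$, $n=\operatorname{diag}(1,u)$ and $\mu=(1,0)$. Then $h_\mu=1$, and $\epsilon_\alpha=1/(p-1)$ for the positive root. So \eqref{eq:generic} holds for every real $d$ with $1<d<p/(p-1)$. In the coordinate $A$, Frobenius is $A(v)\mapsto c\,A(v^p)\,c^{-1}$ with $c=\operatorname{diag}(1,v^{-1})$. The element $c^{-1}$ lies in $X(\FF)$, being the reduction of $\operatorname{diag}(1,t)$. Every constant $k\in\hB$ satisfies
\[
k*c^{-1}=k\,c^{-1}\,(c\,k^{-1}c^{-1})=c^{-1}.
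\]
Thus $\Ymu$ has a point whose automorphism group contains $\hB$. But if a $\hT$-torsor over a stack is a formal scheme, then all automorphism groups of that stack embed in $\hT$. So no neighborhood of this point has a diagram as in Theorem~\ref{thm:B}. Theorem~\ref{thm:A} still applies.

\end{document}
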